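\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\oc}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Patchworking Arbitrary Matroid Subdivisions]{Patchworking Oriented Matroids from Arbitrary Matroid Subdivisions}
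\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C40; 52B40, 14T15, 57Q99}

\begin{document}

\begin{abstract}
Celaya, Loho and Yuen obtained pseudosphere arrangements by patchworking fine mixed subdivisions of a dilated simplex. We extend their theorem to every matroid subdivision, regular or not, with signs that form a chirotope on each cell. We also determine how the patchwork is embedded: an orthant-preserving PL homeomorphism of the ambient space carries it to the real Bergman fan. In particular, it is isotopic in this way to a linear subspace exactly when its oriented matroid is realizable. Finally, we show that some realizable uniform oriented matroids do not arise from fine mixed subdivisions, even as minors.
\end{abstract}

\maketitle

\section{Introduction}

The Topological Representation Theorem of Folkman and Lawrence \cite{FL} identifies oriented matroids with arrangements of pseudospheres. Viro's patchworking \cite{Viro,Sturmfels} describes real algebraic varieties, up to isotopy, by a regular subdivision of a polytope and a choice of signs. Celaya, Loho and Yuen connected the two subjects. They showed in \cite{CLY1} that a fine mixed subdivision of a dilated simplex and a sign matrix determine a uniform oriented matroid. In \cite[Theorem~A]{CLY2} they proved that patchworking these data gives a pseudosphere arrangement representing it. Their subdivision need not be regular.

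A second line of work starts from tropical linear spaces. The real Bergman fan of an oriented matroid was studied in \cite{AKW,Celaya,RRS1}, and Rau, Renaudineau and Shaw \cite{RRS2} proved a patchworking theorem for non-singular tropical limits of real families. Most recently, Olarte, Rinc\'on and Smith \cite{ORS} proved that every real tropical linear space is homeomorphic to a Euclidean space, in which the coordinate hyperplanes represent the underlying oriented matroid.

Both \cite{CLY2} and \cite{ORS} concern subdivisions of a matroid polytope into matroid polytopes. In the former, the matroid is uniform and the maximal cells are transversal matroids of trees. In the latter, the subdivision is regular. We remove both restrictions, and we determine the embedding of the patchwork as well. The patchwork $W(\Sigma,\chi)\subset\RR^E$ is defined in Section~\ref{sec:construction}.

\begin{maintheorem}\label{thm:A}
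Let $\Sigma$ be any matroid subdivision of the polytope of a matroid of rank $d\ge1$ on $E$. Let $\chi$ be an assignment of signs to the bases that restricts to a chirotope on every cell, so that $\chi$ is the chirotope of an oriented matroid $\M$. Then there is an odd PL homeomorphism of $\RR^E$, preserving the sign of every coordinate, that carries the cone over $W(\Sigma,\chi)$ to the real Bergman fan of $\M$. Moreover:
\begin{enumerate}
\item $W(\Sigma,\chi)$ is a PL $(d-1)$-sphere, on which the coordinate hyperplanes of the non-loops cut out a pseudosphere arrangement representing $\M$.
\item A homeomorphism of this kind carries the cone over $W(\Sigma,\chi)$ to a linear subspace if and only if $\M$ is realizable.
\end{enumerate}
\end{maintheorem}

Part (2) is a version of Viro's theorem in degree one and arbitrary codimension, with no regularity hypothesis. Theorem~\ref{thm:A} contains the theorem of \cite{CLY2} (Proposition~\ref{prop:CLY}), and it applies to mixed subdivisions that are not fine (Corollary~\ref{cor:mixed}). It also upgrades the homeomorphism of \cite{ORS} to an ambient PL homeomorphism (Corollary~\ref{cor:tropical}).

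One might hope that fine mixed subdivisions already produce every uniform oriented matroid, at least after taking minors. For regular subdivisions, and without minors, this is known to fail; see the discussion in \cite[Section~1.3]{ACGG}. We show that it fails in general.

\begin{maintheorem}\label{thm:B}
For every $r\ge4$ there is a realizable uniform oriented matroid of rank $3$ such that every matroid subdivision compatible with its chirotope has a cell with a $U_{2,r}$-minor. This oriented matroid is not a minor of any oriented matroid obtained from a fine mixed subdivision and a sign matrix.
\end{maintheorem}

Without a height function there is no tropical convexity, and the cell merging of \cite{CLY2} is tied to products of simplices. We argue by deletion and contraction, as in the theory of tropical modifications \cite{Shaw,ORS}, but inside the subdivided polytope itself. Like \cite{CLY2}, we use the Topological Representation Theorem as an input. Other aspects of patchworking with non-regular subdivisions are studied in \cite{IS,BLR}.

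Section~\ref{sec:background} fixes notation and recalls the results that we use. Section~\ref{sec:patchwork} gives the construction and outlines the proof. The two main ingredients, \emph{spherical filters} and the \emph{charts} of the patchwork, are treated in Sections~\ref{sec:filters} and~\ref{sec:charts}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}. Section~\ref{sec:relation} contains the comparison with earlier constructions and the proof of Theorem~\ref{thm:B}.

\section{Background}\label{sec:background}

Throughout, $M$ is a matroid of rank $d$ on a set $E$ of size $n$, and $k=n-d$ is its corank. Sign vectors are ordered componentwise by $0<+$ and $0<-$. We write $X^0$ for the zero set of a sign vector $X$, and $X\cdot x$ for the coordinatewise product. The constant vectors are $\one$ and $\two$, and $\ee_B$ is the indicator vector of $B$. The order complex of a poset $Q$ is $\oc{Q}$. A \emph{filter} is an upward closed subset of a poset.

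\subsection{Oriented Matroids}

By a \emph{tope} we mean a covector with no zero entry, so an oriented matroid with a loop has none. We use the following facts from \cite{BLSWZ}.

\begin{enumerate}
\item[(O1)] An alternating sign map supported on the bases of a matroid is a chirotope if it satisfies the three-term Grassmann--Pl\"ucker relations (Theorem~3.6.2).
\item[(O2)] Let $e$ be a non-loop of $\M$, and let $T_+,T_-$ be the two extensions of $T\in\{+,-\}^{E\setminus e}$. Then $T$ is a tope of $\M\setminus e$ if and only if at least one of $T_\pm$ is a tope of $\M$. It is a tope of $\M/e$ if and only if both are. (This is immediate from the covector axioms.)
\item[(O3)] If a chirotope $\chi'$ arises from a chirotope $\chi$ by setting some values to zero, then every tope of $\chi'$ is a tope of $\chi$ (Section~7.7).
\item[(O4)] The order complex of the non-zero covectors is a PL $(d-1)$-sphere. Its subcomplexes $\{X_e=0\}$, for the non-loops $e$, form a pseudosphere arrangement representing $\M$. For a tope $T$, the order complex of the open interval $(0,T)$ is a PL $(d-2)$-sphere (Sections~4.3 and~5.2).
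\end{enumerate}

The \emph{real Bergman fan} $\B(\M)\subseteq\RR^E$ is the union of the cones spanned by chains of covectors \cite{Celaya}. Thus $x\in\B(\M)$ if and only if, for every $t>0$, erasing the entries with $|x_e|<t$ from $\sign x$ gives a covector.

\subsection{Matroid Subdivisions with Signs}

Let $P(M)=\conv\{\ee_B: B\text{ a basis}\}$. Its dimension is $n$ minus the number of connected components of $M$. Suppose $w\in\RR^E$ has sublevel sets $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=E$. The face minimizing $w$ is the polytope of $\bigoplus_i(M|F_i)/F_{i-1}$. If $\M$ orients $M$, its chirotope restricts on this face to a chirotope of $\M_w=\bigoplus_i(\M|F_i)/F_{i-1}$.

\begin{lemma}[Ardila--Klivans--Williams \cite{AKW}]\label{lem:AKW}
For $T\in\{+,-\}^E$, let $T^{(i)}$ be obtained by setting the entries in $F_i$ to zero. Then $T$ is a tope of $\M_w$ if and only if every $T^{(i)}$ is a covector of $\M$.
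\end{lemma}

\begin{proof}
The vector $T$ is a tope of $\M_w$ exactly when, for each $i\geq1$, some covector $Y_i$ of $\M$ vanishes on $F_{i-1}$ and agrees with $T$ on $F_i\setminus F_{i-1}$. In one direction take $Y_i=T^{(i-1)}$. In the other use $T^{(r)}=0$ and $T^{(i-1)}=T^{(i)}\circ Y_i$.
\end{proof}

\begin{definition}
An \emph{oriented subdivision} of $P(M)$ is a pair $(\Sigma,\chi)$. Here $\Sigma$ is a polyhedral complex of non-empty matroid polytopes with union $P(M)$, and $\chi$ is an alternating sign map supported on the bases of $M$. We require that the restriction of $\chi$ to the vertices of each cell $\sigma$ be a chirotope. The oriented matroid of this restriction is denoted by $\M_\sigma$.
\end{definition}

The next lemma is the local-to-global principle of \cite{CLY1}.

\begin{lemma}
The map $\chi$ is the chirotope of an oriented matroid $\M$.
\end{lemma}

\begin{proof}
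The terms of a three-term relation correspond to the antipodal pairs of vertices of an octahedral face of the hypersimplex. If some term is non-zero, the centre of the octahedron lies in a cell $\sigma$. A convex combination of vertices of $\sigma$ that equals the centre uses only vertices of the octahedron, with equal weights on antipodal ones. So the relation for $\M_\sigma$ has a non-zero term, and therefore terms of both signs. Now apply (O1).
\end{proof}

We usually suppress $\chi$ and call $\Sigma$ an oriented subdivision of $\M$.

\begin{lemma}\label{lem:minors}
For $F\subseteq E$ there are oriented subdivisions $\Sigma|F$ of $\M|F$ and $\Sigma/F$ of $\M/F$ such that the cells of $\Sigma$ in the face $P(M|F)\times P(M/F)$ are the products $\rho\times\sigma$ with $\rho\in\Sigma|F$ and $\sigma\in\Sigma/F$. Moreover $\M_{\rho\times\sigma}=\M_\rho\oplus\M_\sigma$.
\end{lemma}

\begin{proof}
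A cell in this face is a matroid polytope on which $\sum_{e\in F}x_e$ is constant, so it is a product. For $p\in P(M|F)$, the second factors of the cells meeting $\{p\}\times P(M/F)$ form a subdivision of $P(M/F)$. For $p'$ near $p$ we get a subfamily of it, hence the same subdivision. So it does not depend on $p$, and we call it $\Sigma/F$. Define $\Sigma|F$ symmetrically. Every cell in the face belongs to the product subdivision, so the two subdivisions of the face agree. The assertions on signs hold because $\chi$ restricts on the face to a chirotope of $\M|F\oplus\M/F$.
\end{proof}

For $G\subseteq F$, looking at the face $P(M|G)\times P((M|F)/G)\times P(M/F)$ shows that $(\Sigma/G)|(F\setminus G)=(\Sigma|F)/G$ and $(\Sigma/G)/(F\setminus G)=\Sigma/F$. We write $\Sigma\setminus e$ for $\Sigma|(E\setminus e)$.

\subsection{PL Topology}

Our reference is \cite[Chapters~3 and~4]{RS}. The empty set is the $(-1)$-sphere, and $\searrow$ denotes a PL collapse. A ball pair $(B,B')$ is \emph{proper} if $B'\cap\partial B=\partial B'$. It is \emph{unknotted} if it is PL homeomorphic to the pair formed by a polytope and its section by an affine subspace through an interior point. The boundaries of these pairs are the unknotted sphere pairs. Joins of unknotted pairs are unknotted.

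\begin{enumerate}
\item[(T1)] Removing the open star of a vertex from a triangulated PL sphere leaves a PL ball, whose boundary is the link of the vertex.
\item[(T2)] A collapsible compact PL manifold is a ball. A compact PL manifold that collapses onto a submanifold of the same dimension is PL homeomorphic to it.
\item[(T3)] Attaching an $\ell$-ball to a PL $\ell$-manifold along an $(\ell-1)$-ball lying in both boundaries does not change the PL type.
\item[(T4)] A proper PL ball pair $(B,B')$ is unknotted if its codimension is at least three \cite{Zeeman}. In any codimension, it is unknotted if it is locally flat and $B\searrow B'$ \cite[Chapter~4]{RS}.
\end{enumerate}

A \emph{cell complex} will mean a finite family of polytopes with disjoint relative interiors, in which the boundary of each member is a union of members. Choosing a point in the relative interior of each cell triangulates it by the order complex of its face poset. The same applies to complexes of pointed polyhedral cones.

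Call two cones in $\RR^E$ \emph{equivalent} if one is carried to the other by a PL homeomorphism $h$ of $\RR^E$ with $h(tx)=th(x)$ and $\sign h(x)=\sign x$ for all $t\in\RR$ and $x\in\RR^E$. By the Alexander trick, applied to the faces of the crosspolytope in turn, such an $h$ is isotopic to the identity through odd homeomorphisms that preserve signs.

A \emph{model} of a poset $Q$ with an involution $q\mapsto-q$ is a family of vectors $v_q\in\RR^E$, with $v_{-q}=-v_q$, such that the chains of $Q$ span a complete simplicial fan isomorphic to the cone over $\oc Q$. We also require that the sign vectors of the $v_q$ be comparable along every chain.

\begin{lemma}\label{lem:model}
If two models $v,v'$ of $Q$ satisfy $\sign v_q=\sign v'_q$ for all $q$, then for every $Q'\subseteq Q$ their subfans spanned by the chains of $Q'$ are equivalent.
\end{lemma}

\begin{proof}
Extend $v_q\mapsto v'_q$ linearly over each cone. The sign vector of a positive combination along a chain is the largest sign vector in that chain.
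\end{proof}

\section{Patchworking Matroid Subdivisions}\label{sec:patchwork}

\subsection{Charts and an Example}

Fix an oriented subdivision $\Sigma$ of $\M$, and identify $P=P(M)$ with $\oc\Sigma$ by barycentric subdivision. For $T\in\{+,-\}^E$ put
\[
U_T=U_T(\Sigma)=\{\sigma\in\Sigma: T\text{ is a tope of }\M_\sigma\},\qquad C_T=\oc{U_T}\subseteq P .
\]
By (O3), $U_T$ is a filter, so $C_T$ is a union of dual cells. We call it the \emph{chart} of $T$.

\begin{example}
Let $M=U_{2,4}$ and $\chi(i,j)=+$ for $i<j$. Cut the octahedron $P$ along $x_1+x_2=1$ into two pyramids. This subdivision is oriented, whereas the cut along $x_1+x_3=1$ is not. The chart of $(+,+,+,+)$ is an arc that joins the facets $x_1=1$ and $x_4=1$ through both pyramids. The chart of $(-,+,+,+)$ is an arc that joins the facets $x_1=1$ and $x_2=1$ inside one pyramid. Eight of the sixteen charts are arcs and the others are empty. The construction below joins the arcs into a circle that crosses each coordinate hyperplane of $\RR^4$ twice.
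\end{example}

\subsection{From Matroid Subdivisions to Pseudosphere Arrangements}\label{sec:construction}

We place a copy of $P$ in each orthant and take the convex hull:
\[
O(M)=\conv\{T\cdot(\two-x): T\in\{+,-\}^E,\ x\in P(M)\}.
\]
This polytope is symmetric in each coordinate hyperplane and contains the origin in its interior. It plays the role of the sum of a cube and a crosspolytope in \cite{CLY2}. For a non-zero sign vector $X$ with $F=X^0$, and a polytope $\sigma\subseteq P(M/F)$, put
\[
[X,\sigma]=O(M|F)\times X\cdot(\two-\sigma)\subset\RR^F\times\RR^{E\setminus F}.
\]
Here and below we identify $X$ with its restriction to $E\setminus F$ when convenient.

\begin{proposition}\label{prop:complex}
The face of $O(M)$ maximizing $c\neq0$ is $[X,\Phi]$, where $X=\sign c$ and $\Phi$ is the face of $P(M/X^0)$ minimizing $(|c_e|)_{e\notin X^0}$. The family
\[
\OO(\Sigma)=\{[X,\sigma]: X\ne0,\ \sigma\in\Sigma/X^0\}
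\]
is a cell complex with union $\partial O(M)$. We have $[Y,\tau]\subseteq[X,\sigma]$ if and only if $X\le Y$ and $\tau=\rho\times\sigma'$ with $\rho\in(\Sigma|X^0)/Y^0$ and $\sigma'$ a face of $\sigma$.
\end{proposition}

\begin{proof}
Let $F=X^0$. A point $T\cdot(\two-x)$ maximizes $c$ exactly when $T\ge X$ and $x$ minimizes $|c|$. The latter means that $x\in P(M|F)\times\Phi$. This proves the first claim.

Every pair $(X,\Phi)$ occurs, and distinct pairs give distinct faces. The relative interior of $[X,\Phi]$ is partitioned by the relative interiors of the $[X,\sigma]$, where $\sigma$ runs over the interior cells of $\Phi$. By induction on $n$, the polytope $O(M|F)$ and the cells $[Z,\rho]$ of $\OO(\Sigma|F)$ form a cell complex. By Lemma~\ref{lem:minors},
\begin{equation}\label{eq:product}
[Z,\rho]\times X\cdot(\two-\sigma')=[X+Z,\rho\times\sigma']
\end{equation}
belongs to $\OO(\Sigma)$ for every $\sigma'\in\Sigma/F$. So the boundary of $[X,\sigma]$ is a union of cells, namely those described in the statement.
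\end{proof}

\begin{definition}
A cell $[X,\sigma]$ is \emph{real} if $X$ is a tope of the oriented matroid $\M_\sigma$ on $E\setminus X^0$. The \emph{patchwork} $W(\Sigma)=W(\Sigma,\chi)\subseteq\partial O(M)$ is the subcomplex of the barycentric subdivision of $\OO(\Sigma)$ formed by the chains of real cells.
\end{definition}

The real cells form a filter, by (O3) and Lemma~\ref{lem:minors}. The barycentre of $[X,\sigma]$ has sign vector $X$, so the barycentres are a model of $\OO(\Sigma)$. On the face $T\cdot(\two-P)$, the patchwork is a copy of the chart $C_T$. The other faces carry the pieces that join the charts across the coordinate hyperplanes.

The local form of Theorem~\ref{thm:A} is the following.

\begin{theorem}\label{thm:chart}
If $T$ is a tope of $\M$, then $(P,C_T)$ is an unknotted PL ball pair of codimension $k$. Otherwise $C_T$ is empty.
\end{theorem}

\subsection{Overview of the Proof}

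It follows from (O4) that each chart is a manifold. Now let $T_+$ and $T_-$ differ in a single element $e$. After trimming their charts, we glue them along a part of their boundaries. We show that the union collapses to a chart of $\Sigma\setminus e$, and that the common part collapses to a chart of $\Sigma/e$. By induction, both are balls.

Concluding from this that each half is a ball would run into the PL Schoenflies problem. What does follow is that one half is a ball if the other is a ball or is empty. So we can propagate the conclusion along a sequence of sign changes, starting from a sign vector that is not a tope. Unknottedness then comes from (T4). Finally, the unknotted charts let us straighten the patchwork over one face of $O(M)$ at a time.

\section{Spherical Filters}\label{sec:filters}

Signs play no role in this section. For $\sigma\in\Sigma$, the complex $\oc{\Sigma_{>\sigma}}$ is a link in a triangulation of $P$. It has dimension $\dim P-\dim\sigma-1$. It is a PL ball if $\sigma\subseteq\partial P$, and a PL sphere otherwise.

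\begin{definition}
A filter $V\subseteq\Sigma$ is \emph{spherical of codimension $c$} if $\oc{V_{<\sigma}}$ is a PL sphere of dimension $\dim\sigma-c-1$ for every $\sigma\in V$.
\end{definition}

For example, $\Sigma_{>\tau}$ is spherical of codimension $\dim\tau+1$. For any filter $V$, the link in $\oc V$ of a chain $\sigma_1<\dots<\sigma_r$ is
\begin{equation}\label{eq:link}
\oc{V_{<\sigma_1}}*S*\oc{\Sigma_{>\sigma_r}},
\end{equation}
where $S$ is a join of open intervals in face lattices of polytopes, and hence a PL sphere. This gives the following.

\begin{lemma}\label{lem:manifold}
If $V\neq\emptyset$ is spherical of codimension $c$, then $\oc V$ is a PL manifold of dimension $\dim P-c$, with boundary $\oc V\cap\partial P$.\qed
\end{lemma}

\subsection{Trimming Along a Face}

Let $e$ be neither a loop nor a coloop of $M$. For $i\in\{0,1\}$, let $\Sigma_i$ consist of the cells in the hyperplane $x_e=i$, so that $\Sigma_0\cong\Sigma\setminus e$ and $\Sigma_1\cong\Sigma/e$. Let $\Sigma_*$ be the filter of the remaining cells. There are order-preserving maps
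\[
f_i\colon\Sigma_*\to\Sigma_i,\qquad f_i(\sigma)=\sigma\cap\{x_e=i\}.
\]

\begin{lemma}\label{lem:trim}
Let $V$ be a non-empty spherical filter disjoint from $\Sigma_{1-i}$. Put $V_*=V\cap\Sigma_*$ and $V_\partial=f_i^{-1}(V\cap\Sigma_i)$. Then $\oc{V_*}$ is PL homeomorphic to $\oc V$. Moreover, $\oc{V_\partial}$ is empty or a PL manifold of dimension $\dim\oc V-1$ contained in the boundary of $\oc{V_*}$.
\end{lemma}

\begin{proof}
Both $V_\partial\subseteq V_*$ are filters. If $\sigma\in V_*\setminus V_\partial$, then no face of $\sigma$ lies in $V\cap\Sigma_i$, so $(V_*)_{<\sigma}=V_{<\sigma}$.

Let $\sigma\in V_\partial$. Consider the normal fan of $\sigma$ modulo its lineality space. The normal cones of the faces in $V$ form a subfan $\mathcal N$, whose link at the origin is PL homeomorphic to the sphere $\oc{V_{<\sigma}}$. Let $\gamma\in\mathcal N$ be the normal cone of $f_i(\sigma)$. The elements of $(V_*)_{<\sigma}$ correspond to the non-zero cones of $\mathcal N$ that do not contain $\gamma$. Among them, the elements of $(V_\partial)_{<\sigma}$ correspond to those that lie in a common cone of $\mathcal N$ with $\gamma$. Stellar subdivision at a ray $v$ in the relative interior of $\gamma$ therefore shows that
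\[
\oc{(V_*)_{<\sigma}}\ \cup\ v*\oc{(V_\partial)_{<\sigma}}
\]
triangulates the same sphere. By (T1), $\oc{(V_*)_{<\sigma}}$ is a PL ball of the same dimension as $\oc{V_{<\sigma}}$, and its boundary is $\oc{(V_\partial)_{<\sigma}}$.

Now \eqref{eq:link} shows that $\oc{V_*}$ is a PL manifold of dimension $\dim\oc V$. It also shows that $\oc{V_\partial}$, if non-empty, is a PL manifold of one dimension less, and that each of its simplices has a ball as link in $\oc{V_*}$. So $\oc{V_\partial}$ lies in the boundary.

By (T2), it remains to prove $\oc V\searrow\oc{V_*}$. We use induction on $|V\cap\Sigma_i|$. Delete the vertices $\tau\in V\cap\Sigma_i$ from $\oc V$ in order of decreasing $\dim\tau$. When $\tau$ is deleted, its link is $\oc{V_{<\tau}}*\oc{(\Sigma_{>\tau})_*}$. The induction hypothesis applies to $\Sigma_{>\tau}$, so the second factor is PL homeomorphic to the ball $\oc{\Sigma_{>\tau}}$. Hence the link is a ball, and the deletion is a collapse.
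\end{proof}

\subsection{Collapsing onto the Face}

The next lemma is in the spirit of Cohen's theory of dual cells of simplicial maps \cite{Cohen}. It assumes nothing about the dimensions of the balls. This matters because $M\setminus e$ and $M/e$ may have more components than $M$.

\begin{lemma}\label{lem:spine}
Let $f\colon Q'\to Q$ be an order-preserving map of finite posets. Put $B_q=\oc{f^{-1}(Q_{\ge q})}$ and $\dot B_q=\oc{f^{-1}(Q_{>q})}$. If every $B_q$ is a PL ball with $\dot B_q\subseteq\partial B_q$, then $\oc{Q'}$ collapses onto a PL copy of $\oc Q$.
\end{lemma}

\begin{proof}
Put $\dot D_q=\oc{Q_{>q}}$ and $D_q=q*\dot D_q$. The sets $D_q\setminus\dot D_q$ partition $\oc Q$, and the sets $B_q\setminus\dot B_q$ partition $\oc{Q'}$. Working from the top of $Q$ downwards, we construct a PL embedding $s\colon\oc Q\to\oc{Q'}$ such that
\[
\text{(a)}\quad s(D_q\setminus\dot D_q)\subseteq B_q\setminus\dot B_q,\qquad\qquad
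\text{(b)}\quad B_q\searrow\dot B_q\cup s(D_q).
\]

Suppose this has been done for all $q$ in a filter $R$. Then $\oc{f^{-1}(R)}\searrow s(\oc R)$. Indeed, perform the collapses (b) along a linear extension of $R$, starting at the bottom. When $q$ is reached, (a) shows that the rest of the current polyhedron meets $B_q$ only in $\dot B_q\cup s(D_q)$.

Now suppose that $s$ has been constructed for all elements above $q$. Taking $R=Q_{>q}$ gives $\dot B_q\searrow s(\dot D_q)$. Identify $B_q$ with a cone $v*\partial B_q$, and extend $s$ conically by $s(q)=v$. Then (a) holds, and
\[
v*\partial B_q\ \searrow\ v*\dot B_q\ \searrow\ \dot B_q\cup v*s(\dot D_q).
\]
The first collapse is that of a cone onto a subcone. The second is obtained by coning each elementary step of $\dot B_q\searrow s(\dot D_q)$. This is (b). Taking $R=Q$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:spine}
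If $Q$ is a filter of $\Sigma_i$, then $\oc{f_i^{-1}(Q)}$ collapses onto a PL copy of $\oc Q$.
\end{corollary}

\begin{proof}
For $\tau\in Q$, apply Lemma~\ref{lem:trim} to $V=\Sigma_{>\tau}$. Here $\oc V$ is a ball, $\oc{V_*}=B_\tau$ and $\oc{V_\partial}=\dot B_\tau$. So Lemma~\ref{lem:spine} applies.
\end{proof}

\section{The Topology of the Charts}\label{sec:charts}

\subsection{Local Structure}

\begin{lemma}\label{lem:local}
The filter $U_T$ is spherical of codimension $k$. If $k\le2$, then the sphere pair $(\oc{\Sigma_{<\sigma}},\oc{(U_T)_{<\sigma}})$ is unknotted for every $\sigma\in U_T$.
\end{lemma}

\begin{proof}
Consider the normal fan of $\sigma$ modulo its lineality space, together with the subfan given by the faces in $U_T$. The pair in question is PL homeomorphic to the link of the origin in this pair of fans. Both fans are products over the components of $\M_\sigma$, so the pair is a join over these components.

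Take a component with ground set $E'$ and rank $d'$. The space $\RR^{E'}/\RR\one$ is subdivided by the braid fan, with rays $\ee_S$ for $\emptyset\ne S\subsetneq E'$. Its link is the barycentric subdivision of the boundary of the simplex on $E'$. By Lemma~\ref{lem:AKW}, our subfan corresponds to the subcomplex of chains of sets $\supp X$, where $X$ is a covector with $0<X<T|_{E'}$. This is a PL $(d'-2)$-sphere by (O4). If there are $c$ components, the join has dimension $d-c-1=\dim\sigma-k-1$.

If $k\le2$, each component has corank at most two and is therefore realizable. After reorienting, it is realized by a subspace $L\subseteq\RR^{E'}$ that meets the interior of the standard simplex. The faces whose relative interiors meet $L$ are the supports of the non-zero non-negative covectors. Choose the subdivision points of these faces in $L$. The subcomplex then becomes the section of the boundary of the simplex by $L$, which is unknotted.
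\end{proof}

\subsection{Charts Are Balls}

\begin{proposition}\label{prop:ball}
If $T$ is a tope of $\M$, then $C_T$ is a PL ball. Otherwise it is empty.
\end{proposition}

\begin{proof}
The second assertion follows from (O3). We prove the first by induction on $n$. We may assume that $M$ is loopless. If $k=0$, then $C_T=P$ is a point. So let $k>0$.

\emph{Claim.} Let $T_+$ and $T_-$ differ exactly in a non-coloop $e$. Suppose that $T_+$ is a tope, and that either $T_-$ is not a tope or $C_{T_-}$ is a ball. Then $C_{T_+}$ is a ball.

Let $T'$ be the common restriction to $E\setminus e$, and put $Y_\pm=U_{T_\pm}\cap\Sigma_*$. For $\sigma\in\Sigma_*$, the faces $f_0(\sigma)$ and $f_1(\sigma)$ carry the minors $\M_\sigma\setminus e$ and $\M_\sigma/e$. So (O2) gives
\begin{equation}\label{eq:DC}
Y_+\cup Y_-=f_0^{-1}\bigl(U_{T'}(\Sigma\setminus e)\bigr),\qquad
Y_+\cap Y_-=f_1^{-1}\bigl(U_{T'}(\Sigma/e)\bigr).
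\end{equation}
Since $Y_\pm$ are filters, the order complexes of these two posets are the union and the intersection of $\oc{Y_+}$ and $\oc{Y_-}$.

The filters $U_{T_\pm}$ are spherical and disjoint from $\Sigma_0$, where $e$ is a loop. Both meet $\Sigma_1$ in $U_{T'}(\Sigma/e)$. Apply Lemma~\ref{lem:trim} with $i=1$ to those of them that are non-empty. We find that $\oc{Y_\pm}\cong C_{T_\pm}$ is empty or a manifold of dimension $\ell=\dim P-k$. We also find that $\oc{Y_+\cap Y_-}$ is empty or an $(\ell-1)$-manifold lying in both boundaries.

Now $T'$ is a tope of $\M\setminus e$. By induction, \eqref{eq:DC} and Corollary~\ref{cor:spine}, the union $\oc{Y_+}\cup\oc{Y_-}$ is non-empty and collapsible. If $T_-$ is not a tope, then $Y_-=\emptyset$, and $\oc{Y_+}$ is a ball by (T2).

Otherwise $T'$ is a tope of $\M/e$. For the same reasons, $\oc{Y_+\cap Y_-}$ is then non-empty and collapsible, so it is an $(\ell-1)$-ball. By assumption $\oc{Y_-}$ is an $\ell$-ball. By (T3), the union $\oc{Y_+}\cup\oc{Y_-}$ is PL homeomorphic to $\oc{Y_+}$. It is thus a collapsible manifold, and hence a ball. This proves the claim.

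Given a tope $T$, choose a signed circuit $Z$ of $\M$. Change the entries of $T$ on $\supp Z$, one at a time, until they agree with $Z$. Only non-coloops are changed, and the final sign vector is not a tope. Start at the first non-tope in this sequence, and apply the claim repeatedly on the way back to $T$.
\end{proof}

\subsection{Charts Are Unknotted}

\begin{proof}[Proof of Theorem~\ref{thm:chart}]
Let $T$ be a tope. By Lemmas~\ref{lem:manifold} and~\ref{lem:local} and Proposition~\ref{prop:ball}, $(P,C_T)$ is a proper ball pair of codimension $k$. The case $k=0$ is trivial, and the case $k\ge3$ follows from (T4). Let $k\in\{1,2\}$.

The link of the pair at a vertex $\sigma$ is the join of the unknotted pair of Lemma~\ref{lem:local} with the sphere or ball $\oc{\Sigma_{>\sigma}}$. So the pair is locally flat. By (T4) it suffices to show that $P\searrow C_T$.

Delete from $\oc\Sigma$ the vertices $\tau\notin U_T$ with $\tau\subseteq\partial P$, in order of increasing $\dim\tau$. When $\tau$ is deleted, all its proper faces are already gone, so its link is the ball $\oc{\Sigma_{>\tau}}$. Hence $P\searrow C_T\cup\oc{\Sigma^\circ}$, where $\Sigma^\circ$ is the filter of interior cells.

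The matroid of an interior cell has no loops, and no coloops other than those of $M$. Each of its remaining components has positive corank, so there are at most two of them. The matroid $M$ has at least one such component. Thus interior cells have codimension at most one in $P$, and $\dim\oc{\Sigma^\circ}\le1$. The contractible complex $C_T\cup\oc{\Sigma^\circ}$ therefore arises from the contractible complex $C_T$ by adding vertices and edges. Its quotient by $C_T$ is a tree, so it collapses onto $C_T$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $W=W(\Sigma)$. Let $W_0$ be the patchwork of the trivial subdivision of $\M$, which consists of all faces of $P$. The cell complex of the trivial subdivision is the boundary complex of $O(M)$. So it makes sense to speak of real faces of $O(M)$.

\subsection{Removing the Subdivision}

\begin{proposition}\label{prop:straighten}
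There is an odd PL homeomorphism $h$ of $\partial O(M)$ that preserves every face and every sign vector, and satisfies $h(W)=W_0$.
\end{proposition}

\begin{proof}
We define $h$ on the faces in order of increasing dimension. We treat one face of each antipodal pair and extend by symmetry.

Let $G=[X,\Phi]$ be a face with barycentre $b$, let $F=X^0$, and suppose $h$ is defined on $\partial G$. The cells of $\Sigma/F$ in $\Phi$ form an oriented subdivision of $\Phi$. Let $C\subseteq\Phi$ be its chart for $X$. By \eqref{eq:product}, the cells of $\OO(\Sigma)$ in $G$ form a product complex. A product cell is real exactly when $X$ is a tope of its second factor, and its first factor is either a real cell of $\OO(\Sigma|F)$ or all of $O(M|F)$. The barycentre of a product is the product of the barycentres. Therefore
\begin{equation}\label{eq:face}
W\cap G=\bigl(0*W(\Sigma|F)\bigr)\times X\cdot(\two-C).
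\end{equation}
Note also that for $y\in G$ and $0<t\le1$, the point $(1-t)b+ty$ has the same sign vector as $y$. So the conical extension from $b$ of a sign-preserving map of $\partial G$ preserves signs.

Suppose that $G$ is not real. Then $C=\emptyset$, so $W\cap G=W_0\cap G=\emptyset$. We extend $h$ conically.

Suppose that $G$ is real. By Theorem~\ref{thm:chart}, some PL homeomorphism of $\Phi$ carries $C$ to the section of $\Phi$ by an affine subspace through its barycentre. Its product with the identity of $O(M|F)$ gives a sign-preserving PL homeomorphism $g$ of $G$. By \eqref{eq:face}, $g(W\cap G)$ is the intersection of $G$ with a cone with apex $b$. That is,
\[
g(W\cap G)=b*g(W\cap\partial G).
\]
Let $h'$ be the conical extension of $h\circ g^{-1}|_{\partial G}$, and set $h|_G=h'\circ g$. This map extends $h|_{\partial G}$ and preserves signs. It carries $W\cap G$ to $b*(W_0\cap\partial G)=W_0\cap G$.
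\end{proof}

\subsection{Passing to the Real Bergman Fan}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Extending the map of Proposition~\ref{prop:straighten} homogeneously shows that the cones over $W$ and $W_0$ are equivalent.

The poset of proper faces of $O(M)$ has two models. One consists of the barycentres. The other consists of a symmetric choice of one vector in the relative interior of each normal cone. By Proposition~\ref{prop:complex}, both assign the sign vector $X$ to $[X,\Phi]$. The real faces form a filter. So, by Lemma~\ref{lem:model}, the cone over $W_0$ is equivalent to the union of the normal cones of the real faces.

Let $c\ne0$ and $X=\sign c$. The face maximizing $c$ is real if and only if $X$ is a tope of $(\M/X^0)_{|c|}$. By Lemma~\ref{lem:AKW}, this holds if and only if $c\in\B(\M)$. Hence the cone over $W$ is equivalent to $\B(\M)$.

Part (1) follows from (O4) by passing to links of the origin. For part (2), note that the sign vectors of the points of $\B(\M)$ are the covectors of $\M$. So any subspace equivalent to $\B(\M)$ realizes $\M$. Conversely, let a subspace $L$ realize $\M$. The poset of all non-zero sign vectors has the model $v_X=X$. It has a second model in which $\sign v'_X=X$ for all $X$, and $v'_X\in L$ for every covector $X$. The chains of covectors span $\B(\M)$ in the first model and $L$ in the second. Lemma~\ref{lem:model} completes the proof.
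\end{proof}

\section{Relation to Earlier Constructions}\label{sec:relation}

\subsection{Mixed Subdivisions}

Let $E=R\sqcup J$ with $|R|=d$ and $|J|=m$. By the Cayley trick \cite{Santos}, a mixed subdivision of $m\triangle_{d-1}$ is the same as a subdivision $\T$ of $\triangle_{d-1}\times\triangle_{m-1}$ without new vertices. We view the cells of $\T$ as bipartite graphs $G\subseteq R\times J$ between rows and columns. For $A\in\RR^{R\times J}$, let $A_G$ be obtained by setting the entries outside $G$ to zero. Call $A$ \emph{generic} if it has no zero entry and, for each $G\in\T$, every square submatrix of $A_G$ whose support contains a perfect matching is invertible. If $\T$ is a triangulation, its cells are forests, and every sign matrix is generic.

We recall the matroid subdivision $\Sigma_\T$ associated with $\T$; compare \cite{HJS,CLY1}. Put
\[
\pi(t)=\ee_R+\sum_{i\in R,\,j\in J}t_{ij}(\ee_j-\ee_i).
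\]
The cones $\pi(\RR_{\ge0}^G)$ subdivide the tangent cone of the hypersimplex at $\ee_R$. Such a cone meets the hypersimplex in the image of the fractional matchings of $G$. The bipartite matching polytope is integral, so this image is the polytope of the matroid of $(I_d\mid A_G)$, for any generic $A$. These polytopes and their faces form $\Sigma_\T$.

\begin{corollary}\label{cor:mixed}
Let $\T$ be any mixed subdivision of $m\triangle_{d-1}$, and let $A$ be generic. The chirotopes of the matrices $(I_d\mid A_G)$ glue to a uniform oriented matroid, and the patchwork $W(\Sigma_\T)$ is a pseudosphere arrangement representing it.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:A}, we only need to check that a non-zero minor of $A_G$, with rows $R'$ and columns $J'$, does not depend on $G$. The minor involves only those edges of $G$ that lie in a perfect matching between $R'$ and $J'$. By Birkhoff's theorem, these edges form the smallest cell of $\T$ containing the barycentre of the face $R'\times J'$.
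\end{proof}

The trivial subdivision gives every realizable uniform oriented matroid. At the other extreme, let $\T$ be a triangulation and $A$ a sign matrix. Each non-zero minor of $A_G$ then has a single term, and we obtain the oriented matroid $\widetilde{\M}$ of \cite{CLY1,CLY2}.

The arrangement of \cite[Section~3.2]{CLY2} lies on a polyhedral sphere $\Omega$ with cells
\[
(S,G)\cong\square_S\times\prod_{j\in J}\triangle_{G_j}.
\]
Here $G\in\T$ has no isolated column, and $S\in\{0,+,-\}^R$ is non-zero on the non-isolated rows. The polytope $\square_S$ is the face of $[-1,1]^R$ determined by $S$, and $\triangle_{G_j}$ is the simplex on the neighbours of $j$. The faces of $(S,G)$ are the cells $(S',G')$ with $S'\ge S$ and $G'\subseteq G$. The pseudosphere of a row $i$ is the order complex of the cells with $S_i=0$. That of a column $j$ is the order complex of the cells for which column $j$ of $SA_G=(S_i(A_G)_{ij})$ contains both signs.

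\begin{proposition}\label{prop:CLY}
There is a PL homeomorphism $\Omega\to W(\Sigma_\T)$ that carries these pseudospheres to the coordinate sections, respecting sides. Hence Theorem~\ref{thm:A} implies \cite[Theorem~A]{CLY2}.
\end{proposition}

\begin{proof}
The matroid $M$ is uniform. So the real cells are the pairs $(X,\sigma)$, where $\sigma\in\Sigma_\T$ is loopless and $X$ is a non-zero covector of $\M_\sigma$ vanishing only on coloops. The pair $(X',\sigma')$ is a face of $(X,\sigma)$ when $X'\ge X$ and $\sigma'\subseteq\sigma$.

The map $\pi$ is injective on $\RR^G$ for a forest $G$. Thus a loopless cell $\sigma$ is determined by the support $G$ of a relative interior point $t$, together with the set $K$ of columns where $t$ sums to $1$. Looplessness means that no column is isolated and that all row sums are less than $1$. In particular, the columns in $K$ have degree at least two.

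Conversely, every such pair $(G,K)$ occurs. Root each component of $G$ at a row, and fix a small $\varepsilon>0$. Let a column at depth $h$ give weight $\varepsilon^h$ to the edge to its parent, and share the weight $1-\varepsilon^h$ equally among the edges to its children, if any. Then halve the weights in the columns outside $K$.

The coloops of $\sigma$ are the isolated rows and the columns in $K$. The covectors of $\M_\sigma$ are the sign patterns of the $(y,z)\in\RR^R\times\RR^J$ such that $\sum_i(A_G)_{ij}y_i$ equals $z_j$ for $j\notin K$, and equals $0$ for $j\in K$. Since $G$ is a forest, the ratios of the $|y_i|$ can be prescribed independently in each column. So, for $X=(S,Z)$, the pair $(X,\sigma)$ is a real cell exactly when $(S,G)$ is a cell of $\Omega$ and the following holds:
\begin{itemize}
\item for $j\in K$, column $j$ of $SA_G$ contains both signs, and $Z_j$ is arbitrary;
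\item for $j\notin K$, the sign $Z_j$ is non-zero and occurs in that column.
\end{itemize}

Define $\lambda_j\colon\Omega\to[-1,1]$ on the cell $(S,G)$ by $\lambda_j=\sum_iS_iA_{ij}p_{ij}$, where the $p_{ij}$ are the barycentric coordinates on $\triangle_{G_j}$. Subdivide $\Omega$ along all the level sets $\lambda_j=\pm\frac12$. To a real cell we assign the part of $(S,G)$ on which, for every $j$,
\[
\lambda_j\in
\begin{cases}
Z_j\cdot[\tfrac12,1] & \text{if } j\notin K,\\
\{Z_j/2\} & \text{if } j\in K \text{ and } Z_j\ne0,\\
[-\tfrac12,\tfrac12] & \text{if } j\in K \text{ and } Z_j=0.
\end{cases}
\]
By the description above, this is an isomorphism from the poset of real cells to the face poset of the subdivided $\Omega$. In each of these cells, choose a relative interior point at which the cube coordinates $x_i$ and the functions $\lambda_j$ have the signs $(S,Z)$. We obtain a PL homeomorphism $\Omega\to W(\Sigma_\T)$ under which $\sign(x,\lambda)$ becomes the sign vector in $\RR^E$.

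Finally, choose the subdivision point of each original cell $(S,G)$ so that $x_i=0$ when $S_i=0$, and $\lambda_j=0$ when column $j$ contains both signs. The pseudospheres of \cite{CLY2} are then the zero sets of the $x_i$ and the $\lambda_j$.
\end{proof}

\subsection{Real Tropical Linear Spaces}

We identify signed tropical space with $\RR^E$ by sending $(\pm,a)$ to $\pm\exp(a)$ and $-\infty$ to $0$ in each coordinate.

\begin{corollary}\label{cor:tropical}
Every real tropical linear space $L\subseteq\RR^E$ of positive rank is equivalent to the real Bergman fan of its underlying oriented matroid.
\end{corollary}

\begin{proof}
Let $\mu$ be the valuation of $L$, and let $\Sigma$ be the regular oriented subdivision that it induces. For $x\ne0$ with zero set $F$, let $\sigma(x)\in\Sigma/F$ be the cell whose vertices maximize $(\mu/F)(B)-\sum_{e\in B}\log|x_e|$. By the description of $L$ through initial oriented matroids \cite[Proposition~2.6 and Theorem~3.14]{ORS}, we have $x\in L$ if and only if $[\sign x,\sigma(x)]$ is real.

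Put $K(X,\sigma)=\{x:\sign x=X,\ \sigma(x)=\sigma\}$. A basis of a valuated matroid is optimal if no single exchange improves it \cite{Murota}, and the optimal bases are connected by exchanges. So $K(X,\sigma)$ is cut out of its orthant by equations and strict inequalities that compare $|x_e|$ with a multiple of $|x_f|$. It is therefore a relatively open polyhedral cone.

We determine the closures, using that $\mu$ is the sum of its restriction and its contraction on each face $P(M|F)\times P(M/F)$. Suppose points of $K(Y,\tau)$ converge to $x\in K(X,\sigma)$. Then $X\le Y$, and the weights of the elements of $X^0\setminus Y^0$ tend to $+\infty$. This forces $\tau=\rho\times\sigma'$ with $\rho\in(\Sigma|X^0)/Y^0$, and in the limit $\sigma'\subseteq\sigma$. Conversely, suppose these conditions hold, and let $x\in K(X,\sigma)$ and $y\in K(Y,\tau)$. Perturb $x$ to a point $x'\in K(X,\sigma')$. Then $x'+\varepsilon\, y|_{X^0}\in K(Y,\tau)$ for small $\varepsilon>0$.

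By Proposition~\ref{prop:complex}, the closed cones thus form a complex whose face poset is dual to $\OO(\Sigma)$. A symmetric choice of one vector in each $K(X,\sigma)$ is a model of $\OO(\Sigma)$, in which the chains of real cells span $L$. Apply Lemma~\ref{lem:model} and Theorem~\ref{thm:A}.
\end{proof}

\subsection{Oriented Matroids That Need Large Cells}

Matroid subdivisions of the polytope of $U_{2,m}$ correspond to trees with $m$ labelled leaves and no vertex of degree two \cite{Kapranov}. The maximal cells correspond to the inner vertices, and their parallel classes are the branches at these vertices. Deleting an element deletes its leaf. A tree displays the quartet $uv|wz$ when the corresponding octahedron is cut into two pyramids with apices $\ee_{uv}$ and $\ee_{wz}$. This condition is invariant under matroid duality on the four elements. As in \cite{HJJS}, we study a subdivision of rank three through the trees of its contractions.

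\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N=4r-6$. Move each point of the grid $\{1,\dots,N\}^2$ generically, by less than $1/10$ in each coordinate. Add the points $p$ and $q$ at infinity in the vertical and the horizontal direction, respectively. Let $\M$ be the uniform oriented matroid of rank $3$ given by homogeneous coordinates of these points. Suppose that $\Sigma$ is an oriented subdivision of $\M$ in which no cell has a $U_{2,r}$-minor.

For each point $b$, let $\Theta_b$ be the tree of $\Sigma/b$. Its vertices have degree at most $r-1$. If $\Theta_b$ displays $uv|wz$, then the three-term relation on either pyramid gives
\[
\chi(b,u,w)\chi(b,v,z)=\chi(b,u,z)\chi(b,v,w).
\]
Geometrically, this says:
\begin{equation}\label{eq:planar}
\text{the lines $bu,bv$ do not separate the lines $bw,bz$ in the pencil at $b$.}
\end{equation}

Root $\Theta_p$ at the leaf $q$, and call the set of leaves below a vertex a \emph{clade}. By \eqref{eq:planar}, every clade is an interval in the order of the first coordinates. Choose a minimal clade that contains at least four entire columns of the grid. It has at most $r-2$ children, each containing at most three entire columns. At most $r-3$ of its columns are split between children. So it contains at most $4r-9=N-3$ entire columns, and these are consecutive. On one side of them there are at least two more columns, the second of which misses the clade.

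Hence there are columns $i_1,i_2,i_3$, in monotone order, with $|i_1-i_2|=3$ and $|i_2-i_3|=2$, such that some clade of $\Theta_p$ contains columns $i_1,i_2$ and misses column $i_3$. In the same way we obtain rows $j_1,j_2,j_3$ from $\Theta_q$, rooted at $p$. Let $a,b,c$ be the points near $(i_1,j_3)$, $(i_2,j_2)$ and $(i_3,j_1)$. Then $\Theta_p$ displays $ab|cq$, and $\Theta_q$ displays $bc|ap$.

The dual of $\Sigma|\{a,b,c,p,q\}$ has rank two, so it is given by a tree with five leaves. Deleting the leaf $p$ leaves $ab|cq$, and deleting $q$ leaves $bc|ap$. So, in the tripod spanned by $a,b,c$, the leaf $p$ is attached inside the leg of $a$, and $q$ inside the leg of $c$. Deleting $b$ therefore leaves $ap|cq$, and $\Theta_b$ displays this quartet.

However, $b$ lies between $a$ and $c$ in both coordinates, so the lines $ba$ and $bc$ have slopes of the same sign. The absolute value of the slope is less than $1$ for $ba$ and greater than $1$ for $bc$. The cyclic order in the pencil at $b$ is thus $bq,ba,bc,bp$, which contradicts \eqref{eq:planar}.

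For the last assertion, let $\T$ be a triangulation. Each $G\in\T$ is a forest, so $(I_d\mid A_G)$ represents the same matroid over $\mathbb F_2$ as over $\RR$. Hence all cells of $\Sigma_\T$ are binary. By Lemma~\ref{lem:minors}, every minor of $\widetilde\M$ has an oriented subdivision with binary cells. A binary matroid has no $U_{2,r}$-minor, so $\M$ is not a minor of $\widetilde\M$.
\end{proof}

\end{document}
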